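\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\an}{\mathrm{an}}
\newcommand{\m}{\mathfrak m}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Equidistribution of intersection points]{Equidistribution of intersection points in abelian varieties over non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over a complete algebraically closed non-Archimedean field of characteristic zero and arbitrary residue characteristic. Let $X$ be a non-degenerate subvariety and $Z$ a subvariety of complementary dimension. We prove that the isolated points of $X\cap[n]^{-1}(Z+a)$ equidistribute on $X^{\an}$, uniformly in $a$, with the sharp error term $O(\log n/n^2)$. When $Z$ is an intersection of ample divisors, the limit is the canonical measure of Chambert-Loir and Gubler. This extends the non-Archimedean Mumford--Neeman theorem on Weierstrass points to every dimension and codimension.

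We also prove an equidistribution estimate for the intersections of an arbitrary subvariety with the fibres of homomorphisms. No fibre is exceptional.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemann surface of positive genus, the Weierstrass points of high powers of an ample line bundle are spread out according to the Arakelov measure. This is the theorem of Mumford and Neeman~\cite{Mu,Ne}. Amini~\cite{Am} proved the corresponding statement on Berkovich curves, with Zhang's measure~\cite{Zh} as the limit, when the residue field has characteristic zero. He left open the other residue characteristics~\cite[Remark 4.3]{Am}.

Weierstrass points are intersection points. They are the points where the curve, embedded in its Jacobian, meets the preimage of a translate of the theta divisor under multiplication by $n$. In this paper we prove equidistribution for such intersections in every dimension, every codimension and every residue characteristic, with a sharp error term.

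Throughout, $\K$ is an algebraically closed field of characteristic zero, complete for a non-trivial non-Archimedean absolute value. Its valuation ring is $\K^\circ$ and its residue field is $\kappa$. Varieties are integral, and subvarieties are closed. For $x\ge0$ put
\[
\ell(x)=1\quad\text{if }\operatorname{char}\kappa=0,\qquad \ell(x)=1+\log(1+x)\quad\text{if }\operatorname{char}\kappa>0.
\]

Let $A$ be an abelian variety of dimension $g$ over $\K$, and $X\subset A$ a subvariety of dimension $c\geq1$. We call $X$ \emph{non-degenerate} if its image in every quotient $A/T$ has dimension $\min(c,\dim A/T)$; this is geometric non-degeneracy in the sense of Ran~\cite{Ra}. Examples are all subvarieties of a simple abelian variety, and all curves which generate $A$. For a subvariety $Z\subset A$ of codimension $c$, an integer $n\ge1$ and $a\in A(\K)$, let
\[
\nu_{n,a}=\sum_x m_x\delta_x ,
\]
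where $x$ runs over the isolated points of $X\cap[n]^{-1}(Z+a)$ and $m_x$ is the intersection multiplicity.

\begin{thm}\label{thm:n}
Suppose that $X$ is non-degenerate. There is a positive measure $\mu_{X,Z}$ on $X^{\an}$, of mass $X\cdot Z$, with the following property. For every model function $f$ on $X^{\an}$ there is a constant $C$ such that
\[
\Bigl|\frac1{n^{2c}}\int f\,d\nu_{n,a}-\int f\,d\mu_{X,Z}\Bigr|\le C\,\frac{\ell(n)}{n^2}
\qquad\text{for all }n\ge1,\ a\in A(\K).
\]
In particular $n^{-2c}\nu_{n,a_n}\to\mu_{X,Z}$ weakly, for every sequence $(a_n)$.

Extend both measures linearly to effective cycles $Z$. If $Z=D_1\cdots D_c$ is a proper intersection of ample effective divisors, then $\mu_{X,Z}=c_1(\ov D_1|_X)\cdots c_1(\ov D_c|_X)$, where the metrics are the canonical ones.
\end{thm}

Thus the canonical measures of Chambert-Loir and Gubler~\cite{CL,Gu} are the limit distributions of classical intersection points, just as Zhang's measure is the limit distribution of Weierstrass points.

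Our second theorem needs no hypothesis on $X$. Let $B$ be an abelian variety of dimension $c$. Fix a symmetric very ample line bundle $L$ on $B$ with a canonical metric, and a norm $\|\cdot\|$ on $\Hom(A,B)\otimes\mathbb R$. For $\ph\in\Hom(A,B)$ and a line bundle $H$ on $X$, put
\[
\deg(\ph)=\frac{(\ph^*L)^c\cdot X}{L^c},\qquad
\deg_H(\ph)=(\ph^*L)^{c-1}\cdot H\cdot X,\qquad
\mu_\ph=\frac{c_1(\ph^*\ov L|_X)^c}{L^c}.
\]
Then $\deg(\ph)$ is the degree of $\ph|_X$, and $\mu_\ph$ is a positive measure of that mass. For $b\in B(\K)$, let $\nu_{\ph,b}$ be the sum of the Dirac masses at the isolated points of $X\cap\ph^{-1}(b)$, counted with multiplicity.

\begin{thm}\label{thm:hom}
Let $H$ be very ample on $X$. For every model function $f$ on $X^{\an}$ there is a constant $C$ such that, for all $\ph\in\Hom(A,B)$ and all $b\in B(\K)$,
\[
\Bigl|\int f\,d\nu_{\ph,b}-\int f\,d\mu_\ph\Bigr|\le C\deg_H(\ph)\,\ell(\|\ph\|).
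\]
\end{thm}

The functions $\deg$ and $\deg_H$ are homogeneous polynomials in $\ph$, of degrees $2c$ and $2c-2$. So the intersections of $X$ with \emph{all} cosets of $\ker\ph$ are equidistributed as soon as $\deg(\ph)$ is much larger than $\|\ph\|^{2c-2}\ell(\|\ph\|)$.

Let us return to Weierstrass points. Let $\mathcal C$ be a smooth proper curve of genus $g\ge1$, embedded in its Jacobian. We use the description $\mu_{\mathrm{ad}}=g^{-1}c_1(\ov\Theta|_{\mathcal C})$ of Zhang's measure by the theta divisor~\cite{Zh,He}.

\begin{cor}\label{cor:W}
For every model function $f$ on $\mathcal C^{\an}$ there is a constant $C$ with the following property. If $M$ is any line bundle of degree $n+g-1\ge 2g-1$ on $\mathcal C$, with Weierstrass divisor $\sum w_x(x)$, then
\[
\Bigl|\frac1{gn^2}\sum_x w_xf(x)-\int f\,d\mu_{\mathrm{ad}}\Bigr|\le C\,\frac{\ell(n)}{n^2}.
\]
\end{cor}

This recovers the main theorem of~\cite{Am} with a rate, and proves it in mixed characteristic. It also shows that only $O(\ell(n))$ of the $gn^2$ Weierstrass points lie in a given compact set disjoint from the skeleton. Higher-dimensional Weierstrass loci are treated in Remark~\ref{rem:dJ}.

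\begin{remark}
(1) \emph{The error terms are sharp in every dimension.} Let $E$ be an elliptic curve with good reduction, and $t$ a parameter of its formal group. Take $X=A=E^c$ and $Z=\{0\}$, so that $\mu_{X,Z}$ is the Dirac mass at the Gauss point. Choose $\rho\in|\K^\times|$, $\rho<1$, such that no non-zero torsion point of the formal group has $|t|<\rho$. Let $f(x)=\log\max(|t(x_1)|,\rho)$ if $x_1$ reduces to the origin, and $f(x)=0$ otherwise. Weierstrass preparation applied to $[n](t)=nt+\cdots$ gives
\[
n^{-2c}\int f\,d\nu_{n,0}-\int f\,d\mu_{X,Z}=n^{-2}(\log\rho+\log|n|).
\]
In residue characteristic $p$ this has order $\log n/n^2$ when $n$ is a power of $p$.

(2) \emph{The field $\K$ must have characteristic zero.} On a supersingular elliptic curve in characteristic $p$, the fibres of $[p^k]$ are single points.

(3) \emph{Theorem~\ref{thm:n} needs some hypothesis on $X$.} If $X$ is an elliptic curve in $A$ and $Z$ is an ample divisor containing it, then $\nu_{n,0}=0$ for all $n$.
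\end{remark}

We briefly describe earlier work. The case $X=A$, $Z=\{0\}$, $a=0$ of Theorem~\ref{thm:n} is the equidistribution of torsion points, proved over non-Archimedean fields by Tang~\cite{Ta}; see~\cite{dJLS} for logarithmic versions. Preimages of points under an endomorphism were studied by Favre and Rivera-Letelier~\cite{FRL} on the projective line, and by Gignac~\cite{Gi} for maps of good reduction. For Weierstrass points, Richman~\cite{Ri} proved a tropical analogue of Amini's theorem, and de Jong~\cite{dJ} obtained related limit formulas over number fields from Diophantine approximation. Intersections of one curve with multiples of another are studied in~\cite{BDK}. Our points need not have small height, even when the data are defined over a number field, so Yuan's theorem~\cite{Yu} does not apply directly. We know of no earlier equidistribution theorem on Berkovich spaces for intersections of two subvarieties when both have dimension and codimension at least two.

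The proofs study the function $F(b)=\int f\,d\nu_{\ph,b}$ on $B(\K)$. Along a curve in $B$, its slopes are $O(\deg_H(\ph))$. If $F$ is moreover constant on all balls of radius $\rho$, then its oscillation is $O(\deg_H(\ph)\log(1/\rho))$. This way of combining a bound on the Laplacian with a modulus of continuity is borrowed from the work of Dinh and Sibony in complex dynamics~\cite{DS1,DS2}.

The difficulty is to control $\rho$. We show that $\rho$ can be taken polynomially small in $\|\ph\|$, with an exponent independent of $\ph$, although $\deg(\ph)$ is unbounded (Theorem~\ref{thm:local}). For this we let the differential of $\ph$ vary in an affine space, and use Ax's theorem to determine where the fibres fail to be finite (Section~\ref{sec:bad}). That argument follows the pattern of the structure theorems for anomalous subvarieties~\cite{BMZ,Re,Ki}. We then make it quantitative, using Liouville's inequality and an ultrametric version of an estimate of Binyamini and Novikov for multiplicity operators~\cite{BN}. Theorem~\ref{thm:hom} is proved in Section~\ref{sec:hom}, and Theorem~\ref{thm:n} in Section~\ref{sec:n}.

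The remainder of the introduction collects notation and standard facts. We normalize the absolute value so that $1\in\log|\K^\times|$.

\subsection{Model functions and measures}\label{sec:measures}
Let $H$ be a globally generated line bundle on $X$. An \emph{$H$-function} is a function on $X^{\an}$ of the form
\begin{equation}\label{eq:Hf}
f=q\log\frac{\max_i|s_i|}{\max_j|s'_j|},
\end{equation}
where $q\in\Q$, and $(s_i)$ and $(s'_j)$ are finite base point free families of sections of some power $H^m$. The $H$-functions form a $\Q$-vector space which contains the rational constants and is stable under $\max$ and $\min$. For $H$ ample they are the \emph{model functions}, which are dense among the continuous functions. By approximation and truncation, for any disjoint compact sets $S_0,S_1\subset X^{\an}$ there is thus a model function $\chi$ with
\begin{equation}\label{eq:cut}
0\le\chi\le1,\qquad \chi=1\text{ on }S_1,\qquad \supp\chi\cap S_0=\emptyset .
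\end{equation}

For the measures $c_1(\ov L_1)\cdots c_1(\ov L_c)$ we refer to~\cite{CL}, and to~\cite[\S8]{BE} for arbitrary $\K$. They are multilinear and satisfy the projection formula. They have finite support for model metrics. For semipositive metrics they are positive, of mass $L_1\cdots L_c$, and continuous under uniform limits.

A base point free family $(s_i)$ defines the Fubini--Study metric $\|s\|=|s|/\max|s_i|$, which is a semipositive model metric. For $f$ as in~\eqref{eq:Hf}, $dd^cf$ is $q$ times the difference of the Chern forms of two such metrics on $H^m$. Let $Y$ be a cycle of dimension $j$, let $s$ be a section of a semipositive $\ov M$ which is non-zero on each component of $Y$, and let $\omega$ be a product of $j-1$ semipositive Chern forms. Then $\log\|s\|$ is integrable for all these measures on $Y$, and
\begin{equation}\label{eq:PL}
\int_{Y\cdot\dv s}f\,\omega-\int_Yf\,c_1(\ov M)\,\omega=\int_Y\log\|s\|\;dd^cf\;\omega .
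\end{equation}
This is the induction formula for local heights~\cite[Th\'eor\`eme 4.1]{CLT}, \cite[\S8]{BE}, combined with their symmetry.

We will often use the following remark. Given $(s_i)$ and finitely many points of $X^{\an}$, the section $s=\sum u_is_i$ with $u_i\in\K^\circ$ satisfies $|s|=\max|s_i|$ at these points, provided the reduction of $u$ avoids finitely many proper linear subspaces. Such vectors $u$ are Zariski dense.

The canonical metric of $L$ is the uniform limit, as $e\to\infty$, of the $e^2$-th roots of the pull-backs by $[e]$ of a Fubini--Study metric. Canonical metrics are compatible with the theorem of the cube, and the measures they define depend only on numerical classes. The measure $c_1(\ov L)^c$ on $B^{\an}$ is supported on the canonical skeleton of $B$, which lies on no proper subvariety and meets none. See~\cite{Gu}, and~\cite[\S7]{GS} for arbitrary $\K$.

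\begin{lemma}\label{lem:supp}
The map $\ph\mapsto\mu_\ph$ is a homogeneous polynomial of degree $2c$ with values in signed measures. There is a compact set $\Sigma\subset X^{\an}$ which contains the support of every $\mu_\ph$ and is disjoint from $V^{\an}$ for every Zariski closed $V\subsetneq X$.
\end{lemma}

\begin{proof}
The first claim follows from the theorem of the cube and multilinearity. Hence finitely many of the $\mu_\ph$ span all of them. Let $\Sigma$ be the union of their supports. If $\deg(\ph)=0$, then $\mu_\ph=0$. Otherwise the projection formula shows that $\ph$ maps $\supp\mu_\ph$ into the skeleton of $B$. The skeleton misses $\ph(V)^{\an}$, because $\dim V<c$.
\end{proof}

\subsection{Small subgroups}
Choose coordinates $v=(v_1,\dots,v_g)$ on $\Lie A$ such that the exponential identifies the closed unit polydisc with an affinoid subgroup of $A^{\an}$. Put $|v|=\max|v_i|$. For $0<r\le1$, let $A(r)$ be the image of $\{|v|\le r\}$. Define $B(r)$ in the same way.

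The group $\Hom(A,B)$ is finitely generated, and integers have absolute value at most one. After rescaling $v$, we may therefore assume that on the unit polydisc
\begin{equation}\label{eq:exp}
|d\ph(v)|\le|v|\quad\text{and}\quad\ph(\exp v)=\exp(d\ph(v))\qquad\text{for all }\ph\in\Hom(A,B).
\end{equation}
The compact sets $\{y-y'\in A(r)\}\subset(A\times A)^{\an}$ are neighbourhoods of the diagonal and decrease to it. So they form a basis of its neighbourhoods.

\begin{lemma}\label{lem:unif}
{\rm(1)} If $f$ is an $H$-function, there is $r>0$ such that $f$ is constant on $X^{\an}\cap(x+A(r))$ for every $x\in X(\K)$.

{\rm(2)} If $U\subset A$ is Zariski open and $S\subset U^{\an}$ is compact, there are $r>0$ and a compact set $S'\subset U^{\an}$ which contains $x+A(r)$ for every $x\in S\cap A(\K)$.
\end{lemma}

\begin{proof}
(1) In a local trivialization, the open condition $\max|s_i(y)-s_i(y')|<\max|s_i(y)|$ holds on the diagonal and implies $\max|s_i(y)|=\max|s_i(y')|$. Hence $f(y)-f(y')$ vanishes near the diagonal of $(X\times X)^{\an}$.

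(2) Take for $S'$ a compact neighbourhood of $S$ in $U^{\an}$. The compact set $\{y'\in S,\ y\notin\operatorname{int}S'\}$ misses the diagonal.
\end{proof}

\subsection{Multiplicities}
Let $N_\ph\subset X$ be the closed set of points which are not isolated in their fibre under $\ph|_X$. Thus $N_\ph=X$ if and only if $\deg(\ph)=0$. If $x\notin N_\ph$ and $b=\ph(x)$, the multiplicity $m_x$ is the rank of $\widehat{\mathcal O}_{X,x}$ over $\widehat{\mathcal O}_{B,b}$. Equivalently, it is the Samuel multiplicity of the ideal of the fibre. We need the following form of conservation of number.

\begin{lemma}\label{lem:number}
The mass of $\nu_{\ph,b}$ is at most $\deg(\ph)$. If $f$ is an $H$-function with $\supp f\cap N_\ph^{\an}=\emptyset$, then $b\mapsto\int f\,d\nu_{\ph,b}$ is locally constant on $B(\K)$.
\end{lemma}

\begin{proof}
We may assume $\deg(\ph)>0$. In the Stein factorization $X\to X'\to B$, the first map is an isomorphism away from $N_\ph$. So $f$ descends to $X'^{\,\an}$, and vanishes near the image of $N_\ph$. The preimage in $X'^{\,\an}$ of a small polydisc around $b$ is a disjoint union of arbitrarily small affinoids, one around each point $x$ above $b$. Each is finite over the polydisc, and its generic rank $m_x$ is the sum of the multiplicities in any of its fibres. These ranks add up to $\deg(\ph)$, and $f$ is constant on each affinoid.
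\end{proof}

\section{Non-isolated points of the fibres}\label{sec:bad}

We regard $\Lambda=\Hom(A,B)\otimes\K$ as an affine space, with coordinates given by a $\mathbb Z$-basis of $\Hom(A,B)$. Each $\lambda\in\Lambda$ defines a linear map $d\lambda:\Lie A\to\Lie B$, although it need not come from a homomorphism.

For $x\in X(\K)$, the map $v\mapsto x+\exp v$ identifies $\widehat{\mathcal O}_{A,x}$ with $R=\K[[v]]$. Let $\m$ be the maximal ideal of $R$. Let $I_{\lambda,x}\subset R$ be the ideal generated by the ideal of $X$ and the $c$ components of $d\lambda(v)$. Put
\[
\mathcal B=\{(\lambda,x)\in\Lambda\times X:\ \dim_\K R/I_{\lambda,x}=\infty\}.
\]
For a homomorphism $\ph$, the ideal $I_{\ph,x}$ defines the fibre of $\ph|_X$ at $x$. So $(\ph,x)\in\mathcal B$ if and only if $x\in N_\ph$.

\subsection{A uniform bound for the colength}
Let $U\subset A$ be affine open, and let the $h_i$ be finitely many generators of the ideal of $X\cap U$. Denote by $F_1,\dots,F_m$ the series $h_i(x+\exp v)$ together with the components of $d\lambda(v)$. Their coefficients are regular functions on $\Lambda\times(X\cap U)$, since Taylor coefficients are computed by invariant vector fields. Let $\mathbf M_k(\lambda,x)$ be the matrix, in the monomial bases, of
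\[
(R/\m^{k+1})^m\longrightarrow R/\m^{k+1},\qquad (u_i)\longmapsto\sum u_iF_i .
\]
Put $e_k=\dim_\K R/\m^{k+1}$.

\begin{lemma}\label{lem:k}
The set $\mathcal B$ is Zariski closed. There is an integer $k$ such that, for every $U$, the set $\mathcal B\cap(\Lambda\times U)$ is the common zero locus of the minors of size $e_k-k$ of $\mathbf M_k$.
\end{lemma}

\begin{proof}
Write $I=I_{\lambda,x}$. By Nakayama's lemma, the sequence $\dim R/(I+\m^j)$ increases strictly until it reaches $\dim R/I$. Hence $\dim R/I>k$ if and only if $\dim R/(I+\m^{k+1})>k$. The latter condition says that the minors in question vanish. So the sets $\{\dim R/I>k\}$ form a decreasing sequence of closed subsets of $\Lambda\times X$. This sequence is stationary, and its intersection is $\mathcal B$.
\end{proof}

\subsection{The structure of $\mathcal B$}
We use Ax's theorem~\cite{Ax} in the following form, see~\cite[Theorem 3.8]{Ki}. \emph{Let $G$ be an abelian variety over $\K$, and let $v(t)\in t\Lie G[[t]]$ be non-zero. If $\gamma(t)=\exp v(t)$ lies in no proper abelian subvariety of $G$, then the coordinates of $v(t)$ and $\gamma(t)$ generate a field of transcendence degree at least $\dim G+1$ over $\K$.}

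For an abelian subvariety $G\subset A$ and an integer $j\ge1$, consider the closed sets
\[
\Lambda_{G,j}=\{\lambda:\ \rk(d\lambda|_{\Lie G})<j\},\qquad
X_{G,j}=\{x\in X:\ \dim_x\bigl(X\cap(x+G)\bigr)\ge j\}.
\]

\begin{prop}\label{prop:structure}
There is a finite set $\mathcal P$ of pairs $(G,j)$ such that
\[
\mathcal B=\bigcup_{(G,j)\in\mathcal P}\Lambda_{G,j}\times X_{G,j}.
\]
In particular, $N_\ph$ is the union of those $X_{G,j}$, with $(G,j)\in\mathcal P$, for which $\ph\in\Lambda_{G,j}$.
\end{prop}

\begin{proof}
Let $(\lambda,x)\in\Lambda_{G,j}\times X_{G,j}$. The formal germ of $X\cap(x+G)$ at $x$ has dimension at least $j$ and lies in $\Lie G$. On $\Lie G$, the condition $d\lambda(v)=0$ amounts to fewer than $j$ equations. Hence $(\lambda,x)\in\mathcal B$.

Conversely, let $(\lambda,x)\in\mathcal B$. Normalizing a one-dimensional quotient domain of $R/I_{\lambda,x}$, we find a non-zero $v(t)\in t\Lie A[[t]]$ with
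\[
x+\exp v(t)\in X(\K[[t]]),\qquad d\lambda(v(t))=0 .
\]
Let $Y\ni0$ be the Zariski closure of $\exp v(t)$, and $G$ the smallest abelian subvariety containing $Y$. Then $v(t)$ lies in the kernel of $d\lambda|_{\Lie G}$. Writing $r=\rk(d\lambda|_{\Lie G})$, we get from Ax's theorem
\[
\dim Y+(\dim G-r)\ge\dim G+1 .
\]
Since $x+Y\subset X\cap(x+G)$, it follows that $(\lambda,x)\in\Lambda_{G,r+1}\times X_{G,r+1}$.

So $\mathcal B$ is the union of all the products $\Lambda_{G,j}\times X_{G,j}$. There are countably many of them, and $\K$ is uncountable. Each irreducible component of $\mathcal B$ is therefore contained in one of them.
\end{proof}

From now on we write $\ep_\ph=e^{-\ell(\|\ph\|)}$. Since $\ep_\ph\le 1/e$, any positive constant is bounded below by a fixed power of $\ep_\ph$.

\begin{lemma}\label{lem:liouville}
Each $\Lambda_{G,j}$ is defined by finitely many polynomials $P$ with coefficients in $\ov\Q\subset\K$. For each such $P$ there is $M$ such that, for all $\ph\in\Hom(A,B)$, either $P(\ph)=0$ or $|P(\ph)|\ge\ep_\ph^M$.
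\end{lemma}

\begin{proof}
The algebra $\operatorname{End}(G\times B)\otimes\ov\Q$ is a product of matrix algebras. Hence, in a suitable basis of $\Lie(G\times B)$, all endomorphisms of $G\times B$ act by matrices with algebraic entries. This applies to the endomorphisms $(y,b)\mapsto(0,\ph(y))$. So the rank condition is the vanishing of minors with algebraic coefficients.

If $\operatorname{char}\kappa=0$, non-zero algebraic numbers have absolute value one. Suppose that $\operatorname{char}\kappa>0$. We may assume that the coefficients of $P$ are integers of a number field. If $P(\ph)\ne0$, its norm $N$ is a non-zero rational integer whose ordinary size is bounded by a polynomial in $\|\ph\|$. Thus $|N|\ge\ep_\ph^M$ for some $M$. All conjugates of $P(\ph)$ lie in $\K^\circ$, so $|P(\ph)|\ge|N|$.
\end{proof}

\section{Local rigidity theorem}\label{sec:local}

The next theorem says that, away from $N_\ph$, the map $\ph$ cannot contract a connected set of definite size by more than a polynomial factor.

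\begin{thm}\label{thm:local}
Let $S\subset X^{\an}$ be compact, and let $0<r_0\le1$. There is $M$ with the following property. Let $\ph\in\Hom(A,B)$ satisfy $S\cap N_\ph^{\an}=\emptyset$, and let $x\in S\cap X(\K)$. If $W\subset X^{\an}$ is connected, contains $x$, and satisfies
\[
\ph(W)\subset\ph(x)+B(\ep_\ph^M),
\]
then $W\subset x+A(r_0)$.
\end{thm}

We begin with a lemma on power series. Its complex counterpart is due to Binyamini and Novikov~\cite[\S3]{BN}.

\begin{lemma}\label{lem:sphere}
Let $F_1,\dots,F_m\in\K^\circ\langle v\rangle$. Suppose that the associated matrix $\mathbf M_k$ has a minor $\sigma$ of size $e_k-k$ with $s=|\sigma|>0$. Then there is $r\in(s/2,s)$ such that
\[
\max_i|F_i(y)|\ge s\,r^k
\]
at every point $y$ of the Berkovich unit polydisc with $|v(y)|=r$.
\end{lemma}

\begin{proof}
Let $Q$ be the cokernel of $\mathbf M_k$ over $\K^\circ$. By the theory of elementary divisors over a valuation ring, $Q=Q'\oplus Q''$, where $\sigma Q'=0$ and $Q''$ is generated by $k$ elements.

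Fix a coordinate $v_j$. The images of $1,v_j,\dots,v_j^k$ in $Q''$ satisfy a linear relation over $\K^\circ$ in which some coefficient is a unit. So there is a polynomial $P_j$, of degree at most $k$ and Gauss norm one, with
\[
\sigma P_j(v_j)=\sum_iu_{ij}F_i+R_j .
\]
Here $u_{ij}\in\K^\circ[v]$, and $R_j\in\K^\circ\langle v\rangle$ has no terms of degree $\le k$.

Choose $r\in(s/2,s)$ different from the absolute values of the roots of all the $P_j$. If $|v(y)|=r$, pick $j$ with $|v_j(y)|=r$. Then $|P_j(y)|$ is the Gauss norm of $P_j$ at radius $r$, which is at least $r^k$. Therefore
\[
|\sigma P_j(y)|\ge sr^k>r^{k+1}\ge|R_j(y)|,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Covering $S$ by finitely many compact sets, we may assume that $S\subset U^{\an}$ for an affine open set $U\subset A$. By Lemma~\ref{lem:unif}(2), we can shrink the unit polydisc of $\Lie A$ and multiply the $h_i$ by constants so that the following holds: $r_0=1$, and for every $x\in S\cap X(\K)$ we have $x+A(1)\subset U^{\an}$ and $|h_i|\le1$ on $x+A(1)$. This preserves~\eqref{eq:exp}. The series $F_i$ attached to $(\ph,x)$ then lie in $\K^\circ\langle v\rangle$.

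Take $k$ as in Lemma~\ref{lem:k}, and let the $\Delta_l$ be the minors of size $e_k-k$ of $\mathbf M_k$. We claim that there is $M_1$, independent of $\ph$ and $x$, such that
\begin{equation}\label{eq:minor}
\max_l|\Delta_l(\ph,x)|\ge\ep_\ph^{M_1}.
\end{equation}

For each pair in $\mathcal P$, fix finitely many generators of the ideal of $X_{G,j}\cap U$, and equations of $\Lambda_{G,j}$ as in Lemma~\ref{lem:liouville}. Given $(\ph,x)$, we select one of these functions for each pair.
\begin{itemize}
\item If $\ph\notin\Lambda_{G,j}$, we select an equation of $\Lambda_{G,j}$ which does not vanish at $\ph$. Its absolute value at $\ph$ is at least a fixed power of $\ep_\ph$.
\item If $\ph\in\Lambda_{G,j}$, then $X_{G,j}\subset N_\ph$, so $X_{G,j}^{\an}$ misses the compact set $S$. We select a generator whose absolute value at $x$ is largest. This value is bounded below by a positive constant depending only on $S$.
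\end{itemize}
By Proposition~\ref{prop:structure}, the product $\Pi$ of the selected functions vanishes on $\mathcal B\cap(\Lambda\times U)$. The Nullstellensatz gives an identity $\Pi^N=\sum a_l\Delta_l$ of regular functions on $\Lambda\times(X\cap U)$. Only finitely many products $\Pi$ occur, so we can fix these identities once and for all. The values $a_l(\ph,x)$ are bounded, because $\ph$ has integer coordinates and $S$ is compact. This proves~\eqref{eq:minor}.

Now apply Lemma~\ref{lem:sphere} with $s\ge\ep_\ph^{M_1}$. The $h_i$ vanish on $X^{\an}$. So we obtain $r<1$ such that every $y\in X^{\an}\cap(x+A(1))$ with $|v(y)|=r$ satisfies
\[
|d\ph(v(y))|\ge(s/2)^{k+1}>\ep_\ph^M,\qquad\text{where }M=(k+1)(M_1+1).
\]
By~\eqref{eq:exp}, no such $y$ belongs to $W$. The part of $x+A(1)$ where $|v|<r$ is open in $A^{\an}$, and the part where $|v|\le r$ is compact. Their intersections with $W$ coincide and contain $x$. As $W$ is connected, $W\subset x+A(r)$.
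\end{proof}

\section{Proof of Theorem~\ref{thm:hom}}\label{sec:hom}

We first treat functions supported away from $N_\ph$. Here $H$ need not be ample, which will be essential in Section~\ref{sec:n}.

\begin{thm}\label{thm:compact}
Let $H$ be a globally generated line bundle on $X$, and $f$ an $H$-function. There is $C$ such that
\begin{equation}\label{eq:main}
\Bigl|\int f\,d\nu_{\ph,b}-\int f\,d\mu_\ph\Bigr|\le C\deg_H(\ph)\,\ell(\|\ph\|)
\end{equation}
for all $b\in B(\K)$ and all $\ph$ with $\supp f\cap N_\ph^{\an}=\emptyset$.
\end{thm}

If $\deg(\ph)=0$, both measures vanish. So let $\deg(\ph)>0$, and put $F(b)=\int f\,d\nu_{\ph,b}$. Let $B^\circ\subset B$ be a dense Zariski open set over which $\ph|_X$ is finite \'etale. All constants below are independent of $\ph$ and $b$.

\subsection{A fixed curve}
Let $\Gamma\subset B$ be a smooth connected complete intersection of $c-1$ members of $|L|$, translated so as to contain $0$. If $c=1$, then $\Gamma=B$. The curve $\Gamma$ meets every non-zero effective divisor, so it generates $B$. Hence every point of $B(\K)$ is a sum of $c$ points of $\Gamma(\K)$.

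Embed $B$ in a projective space. Choose a semistable model of $\Gamma$ on which this embedding extends to a morphism, and let $\mathrm{Sk}\subset\Gamma^{\an}$ be its skeleton; see~\cite{BPR} for the structure of analytic curves. The components of $\Gamma^{\an}\setminus\mathrm{Sk}$ are open unit discs. For $t\in\Gamma(\K)$ and $r<1$, let $\mathbb D(t,r)$ be the closed disc of centre $t$ and radius $r$ in the component containing $t$. Its boundary point is at distance $\log(1/r)$ from $\mathrm{Sk}$ in the path metric.

\begin{lemma}\label{lem:disc}
There is $r_1<1$ such that $\mathbb D(t,r)\subset t+B(r/r_1)$ for all $t\in\Gamma(\K)$ and $r\le r_1$.
\end{lemma}

\begin{proof}
Each component of $\Gamma^{\an}\setminus\mathrm{Sk}$ maps into one residue class of the projective space. By the Schwarz lemma, the points of $\mathbb D(t,r)$ are at chordal distance at most $r$ from $t$. By compactness, there is $r_1\in|\K^\times|$, $r_1<1$, such that two points of $B$ at chordal distance at most $r_1$ differ by an element of $B(1)$. So $\mathbb D(t,r_1)$ maps into the polydisc $t+B(1)$, and we apply the Schwarz lemma again.
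\end{proof}

\subsection{Oscillation of $F$}

\begin{prop}\label{prop:osc}
There is $C$ such that $|F(b+t)-F(b)|\le C\deg_H(\ph)\,\ell(\|\ph\|)$ for all $b\in B(\K)$ and $t\in\Gamma(\K)$.
\end{prop}

\begin{proof}
Since $F$ is locally constant, it is enough to treat $b$ in a dense Zariski open set. We have $\dim N_\ph\le c-1$, and $N_\ph$ is covered by positive-dimensional components of fibres. So $\ph(N_\ph)$ has codimension at least two in $B$. We may therefore assume that $b\in B^\circ$ and that $b+\Gamma$ misses $\ph(N_\ph)$.

Then $X\cap\ph^{-1}(b+\Gamma)$ is finite over $b+\Gamma$ and is cut out on $X$ by $c-1$ divisors. Hence it is a curve, all of whose components dominate $b+\Gamma$, and it is generically reduced. Let $Y$ be its normalization, and $\psi=\ph-b:Y\to\Gamma$. The degree of $H$ on $Y$ is $\deg_H(\ph)$. For $\xi\in\Gamma^{\an}$ put
\[
\Phi(\xi)=\sum_{\eta\in\psi^{-1}(\xi)}\deg_\eta(\psi)\,f(\eta),
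\]
where $\deg_\eta(\psi)$ is the local degree.

\smallskip
\emph{Step 1: $\Phi$ is constant on small discs.} Let $r_0$ be given by Lemma~\ref{lem:unif}(1), and $M$ by Theorem~\ref{thm:local} for $S=\supp f$. Choose $r\in|\K^\times|$ between $r_1\ep_\ph^M/2$ and $r_1\ep_\ph^M$. Let $t\in\Gamma(\K)$, and let $W$ be a connected component of $\psi^{-1}(\mathbb D(t,r))$.

Suppose that $f$ does not vanish identically on $W$. Since $\K$-points are dense in $W$, the image $W'$ of $W$ in $X^{\an}$ contains a point $x\in S\cap X(\K)$. By Lemma~\ref{lem:disc},
\[
\ph(W')\subset b+t+B(\ep_\ph^M)=\ph(x)+B(\ep_\ph^M).
\]
Theorem~\ref{thm:local} gives $W'\subset x+A(r_0)$. So in all cases $f$ is constant on $W$. The map $W\to\mathbb D(t,r)$ is finite and flat, hence has constant degree. Thus $\Phi$ is constant on $\mathbb D(t,r)$.

We have $\Phi(t)=F(b+t)$ when $b+t\in B^\circ$. Both sides are locally constant on $\Gamma(\K)$, so the equality holds for all $t$.

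\smallskip
\emph{Step 2: $\Phi$ is Lipschitz.} Write $f$ as in~\eqref{eq:Hf}, and let $\xi,\xi'\in\Gamma^{\an}$ be points of type II. Choose linear combinations $s$ of the $s_i$ and $s'$ of the $s'_j$ such that $|s|=\max|s_i|$ and $|s'|=\max|s'_j|$ on the finite set $\psi^{-1}\{\xi,\xi'\}$. The norm $h=\mathrm N_{Y/\Gamma}(s/s')$ is a non-zero rational function on $\Gamma$ of degree at most $m\deg_H(\ph)$. We have $\Phi=q\log|h|$ at $\xi$ and at $\xi'$. The slopes of $\log|h|$ are bounded in absolute value by the degree of $h$. Hence
\[
|\Phi(\xi)-\Phi(\xi')|\le|q|\,m\deg_H(\ph)\operatorname{dist}(\xi,\xi').
\]

Finally, take for $\xi$ and $\xi'$ the boundary points of $\mathbb D(t,r)$ and $\mathbb D(0,r)$. By Step~1, $\Phi(\xi)=F(b+t)$ and $\Phi(\xi')=F(b)$. Their distance is at most $2\log(1/r)+\operatorname{diam}\mathrm{Sk}$, which is $O(\ell(\|\ph\|))$.
\end{proof}

\subsection{The mean value of $F$}

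\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Applying Proposition~\ref{prop:osc} $c$ times, we see that $\sup F-\inf F$ is $O(\deg_H(\ph)\,\ell(\|\ph\|))$. It remains to show that
\begin{equation}\label{eq:mean}
\inf F\le\int f\,d\mu_\ph\le\sup F .
\end{equation}
By the construction of the canonical metric, it is enough to prove this with $\mu_\ph$ replaced by $c_1(\ph^*\ov L'|_X)^c/L'^c$, where $\ov L'$ is a power of $L$ with a Fubini--Study metric. Let $(l_i)$ be the family of sections defining that metric.

In~\eqref{eq:PL}, take $Y=X$, $\ov M=\ph^*\ov L'$ and $\omega=c_1(\ov M)^{c-1}$. The measure $dd^cf\,\omega$ has finite support. For a Zariski dense set of $u$, the section $s=\ph^*\sum u_il_i$ has norm one on this support, and then
\[
\int_Xf\,c_1(\ov M)^c=\int_{X\cdot\dv s}f\,c_1(\ov M)^{c-1}.
\]
We repeat this $c$ times. At each step the admissible $u$ are Zariski dense. By Bertini's theorem, we can therefore arrange that the $c$ chosen divisors on $B$ meet transversally in $L'^c$ points $b_i$ of $B^\circ$. It follows that $\int_Xf\,c_1(\ov M)^c=\sum_iF(b_i)$, which gives~\eqref{eq:mean}.
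\end{proof}

\subsection{Removing the condition on the support}

\begin{prop}\label{prop:cut}
Let $f$ and $\chi$ be $H$-functions, with $0\le\chi\le1$. There is $C$ such that~\eqref{eq:main} holds for all $b$, and for all $\ph$ such that $\supp\chi\cap N_\ph^{\an}=\emptyset$ and $\chi=1$ on $\supp\mu_\ph$.
\end{prop}

\begin{proof}
Take an integer $K\ge\sup|f|$, and put $f'=\max(-K\chi,\min(f,K\chi))$. This is an $H$-function with $\supp f'\subset\supp\chi$ and $|f-f'|\le K(1-\chi)$. In particular $\int f'd\mu_\ph=\int f\,d\mu_\ph$. By Lemma~\ref{lem:number},
\[
\int|f-f'|\,d\nu_{\ph,b}\le K\Bigl(\deg(\ph)-\int\chi\,d\nu_{\ph,b}\Bigr)
=K\Bigl(\int\chi\,d\mu_\ph-\int\chi\,d\nu_{\ph,b}\Bigr).
\]
Now apply Theorem~\ref{thm:compact} to $f'$ and to $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $V$ be the union of those $X_{G,j}$, with $(G,j)\in\mathcal P$, which are different from $X$. If $\deg(\ph)>0$, then $N_\ph\subset V$ by Proposition~\ref{prop:structure}. The set $\Sigma$ of Lemma~\ref{lem:supp} is disjoint from $V^{\an}$. Choose $\chi$ as in~\eqref{eq:cut} with $S_0=V^{\an}$ and $S_1=\Sigma$, and apply Proposition~\ref{prop:cut}.
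\end{proof}

\section{Proof of Theorem~\ref{thm:n}}\label{sec:n}

We apply the preceding sections to the $g$-dimensional subvariety $X\times Z$ of $A\times A$, with $B=A$ and
\[
\ph_{n,m}(x,z)=nx-mz,\qquad\ph_n=\ph_{n,1}.
\]
Let $p_1,p_2$ be the two projections. The fibre of $\ph_n$ over $a$ is isomorphic to $X\cap[n]^{-1}(Z+a)$. Since $[n]$ is \'etale, reduction to the diagonal shows that the multiplicities agree. Thus $\nu_{n,a}=p_{1*}\nu_{\ph_n,a}$.

Let $H$ be the pull-back by $p_1$ of a very ample line bundle on $X$. Then $f\circ p_1$ is an $H$-function for every model function $f$ on $X^{\an}$. Since $[n]_*$ multiplies the homology class of a $j$-dimensional cycle by $n^{2j}$, we have
\begin{equation}\label{eq:degrees}
\deg(\ph_{n,m})=n^{2c}m^{2g-2c}\,(X\cdot Z),\qquad\deg_H(\ph_n)=n^{2c-2}\deg_H(\ph_1).
\end{equation}
An ample $H$ would only give $\deg_H(\ph_n)=O(n^{2c})$, so Theorem~\ref{thm:hom} is not enough here. We need to know that the bad locus can be cut off by a function of $x$ alone.

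\begin{lemma}\label{lem:V}
If $X$ is non-degenerate, there is a Zariski closed set $V\subsetneq X$ such that $N_{\ph_n}\subset V\times Z$ for all large $n$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:structure} to $X\times Z$. For a pair $(G,j)\in\mathcal P$, the rank of $d\ph_n$ on $\Lie G$ takes a constant value $r$ for large $n$. It suffices to show that, if $r<j$, the set $(X\times Z)_{G,j}$ projects into a proper closed subset of $X$.

Let $G_m$ be the identity component of $G\cap\ker\ph_m$. For large $m$ it has dimension $\dim G-r$. The abelian subvarieties $\sum_{m\ge m_0}G_m$ decrease with $m_0$. Fix $m_0$ large enough that they have stabilized, call the result $G'$, and put $T=p_1(G')$.

On $G_m$ we have $p_2=mp_1$. Hence $p_2(G_m)=p_1(G_m)$, and $G'\subset T\times T$. Moreover $\ph_{m_0}(G_m)=(m_0-m)p_1(G_m)=p_1(G_m)$ for $m>m_0$. So $\ph_{m_0}(G')=T$. As $G'$ contains $G_{m_0}$, we get $\dim G'\ge\dim T+\dim G-r$.

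Now let $(x,z)\in(X\times Z)_{G,j}$. Inside the smooth variety $(x,z)+G$, the coset $(x,z)+G'$ has codimension at most $r-\dim T$. Its intersection with $X\times Z$ therefore has dimension at least $j-r+\dim T>\dim T$ at $(x,z)$. Hence
\[
\dim_x\bigl(X\cap(x+T)\bigr)+\dim_z\bigl(Z\cap(z+T)\bigr)>\dim T .
\]
The second term is at most $\min(\dim T,g-c)$. So the first exceeds $\max(0,c-\dim A/T)$. By non-degeneracy, this last number is the dimension of the general fibre of $X$ over its image in $A/T$. Thus $x$ lies in a proper closed subset of $X$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:n}]
For a continuous function $h$ on $(X\times Z)^{\an}$, the integral $\int h\,d\mu_{\ph_{n,m}}$ is a homogeneous polynomial of degree $2g$ in $(n,m)$. By~\eqref{eq:degrees} it is $O(n^{2c}m^{2g-2c})$, so it is a multiple of that monomial. Hence $\mu_{\ph_n}=n^{2c}\mu_{\ph_1}$. Define
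\[
\mu_{X,Z}=p_{1*}\mu_{\ph_1}.
\]
This is a positive measure of mass $X\cdot Z$.

Let $V$ be as in Lemma~\ref{lem:V}. By Lemma~\ref{lem:supp}, the compact set $p_1(\supp\mu_{\ph_1})$ misses $V^{\an}$. Choose a model function $\chi$ on $X^{\an}$ as in~\eqref{eq:cut}, with $S_0=V^{\an}$ and $S_1=p_1(\supp\mu_{\ph_1})$. For large $n$, Proposition~\ref{prop:cut} applies to $f\circ p_1$, $\chi\circ p_1$ and $\ph_n$. Together with~\eqref{eq:degrees} it gives
\[
\Bigl|\int f\,d\nu_{n,a}-n^{2c}\int f\,d\mu_{X,Z}\Bigr|\le Cn^{2c-2}\ell(n).
\]
The measures $n^{-2c}\nu_{n,a}$ have mass at most $X\cdot Z$. So the finitely many remaining $n$ are covered by enlarging $C$, and weak convergence follows from the density of model functions.
\end{proof}

\begin{proof}[Identification of the limit in Theorem~\ref{thm:n}]
Let $Z=D_1\cdots D_c$. Put $Z_i=D_1\cdots D_i$ and $Z_0=A$, and let $s_i$ be the section defining $D_i$. For a model function $f$ on $X^{\an}$, viewed on $(X\times A)^{\an}$, set
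\[
\omega_{i,n}=c_1(\ph_n^*\ov L)^g\prod_{j>i}c_1(p_2^*\ov D_j),\qquad
a_i(n)=\int_{X\times Z_i}f\,\omega_{i,n}.
\]
Then $a_c(n)=n^{2c}L^g\int f\,d\mu_{X,Z}$. By~\eqref{eq:PL},
\[
a_i(n)-a_{i-1}(n)=\int_{X\times Z_{i-1}}\log\|p_2^*s_i\|\;dd^cf\;\omega_{i,n}.
\]
Here $dd^cf$ is a linear combination of two forms $c_1(\ov H)$, with semipositive metrics on $H$. Each of the positive measures $c_1(\ov H)\,\omega_{i,n}$ on $X\times Z_{i-1}$ is polynomial in $n$. As in~\eqref{eq:degrees}, its mass is $O(n^{2c-2})$, so the polynomial has degree at most $2c-2$. Its coefficients are linear combinations of finitely many of its values, so they integrate $\log\|p_2^*s_i\|$. Hence $a_i(n)-a_{i-1}(n)=O(n^{2c-2})$.

To compute $a_0(n)$, use the automorphism $(x,z)\mapsto(x,nx-z)$ of $X\times A$. It is an involution, preserves $f$, and exchanges $p_2$ and $\ph_n$. Thus
\[
a_0(n)=\int_{X\times A}f\,c_1(p_2^*\ov L)^g\prod_{j=1}^cc_1(\ph_n^*\ov D_j).
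\]
By the theorem of the cube, $c_1(\ph_n^*\ov D_j)$ is a quadratic polynomial in $n$ with leading coefficient $c_1(p_1^*\ov D_j)$. The projection formula now gives
\[
a_0(n)=n^{2c}L^g\int_Xf\prod_{j=1}^cc_1(\ov D_j)+O(n^{2c-1}).
\]
Comparing the coefficients of $n^{2c}$ in $a_0(n)$ and $a_c(n)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:W}]
Fix $x_0\in\mathcal C(\K)$, and embed $\mathcal C$ in its Jacobian $J$ by $x\mapsto[x-x_0]$. Let $\Theta\subset J$ be the image of the effective divisors of degree $g-1$.

The bundle $M$ is non-special, so $h^0(M)=n$. The Wronskian is the determinant of the map from $H^0(M)\otimes\mathcal O_{\mathcal C}$ to the bundle of $(n-1)$-jets of $M$. This two-term complex computes the cohomology of the family of line bundles $M(-nx)$, which have degree $g-1$. By the determinantal description of the theta divisor, the Weierstrass divisor is therefore the pull-back of $\Theta$ under $x\mapsto a-nx$, where $a=[M(-(n+g-1)x_0)]$. This description goes back to~\cite{Mu,Ne}.

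Hence $\sum w_x\delta_x=\nu_{n,a}$ for $X=\mathcal C$ and $Z=-\Theta$. The curve $\mathcal C$ generates $J$, so it is non-degenerate. The divisor $Z$ is ample and numerically equivalent to $\Theta$. Theorem~\ref{thm:n} applies, with $\mu_{X,Z}=c_1(\ov\Theta|_{\mathcal C})=g\mu_{\mathrm{ad}}$.
\end{proof}

\begin{remark}\label{rem:dJ}
For $0\le k\le g$, let $W_k\subset J$ be the variety of effective divisor classes of degree $k$. Its class is $\Theta^{g-k}/(g-k)!$, so it is non-degenerate. Let $k\ge1$, and let $M$ be any line bundle of degree $(n-1)k+g$. Consider the locus
\[
\{E\in W_k:\ h^0(M(-nE))>0\},
\]
which is the Weierstrass locus when $k=1$. Apply Theorem~\ref{thm:n} with $X=W_k$ and $Z=-W_{g-k}$. It shows that this locus has $\binom gk n^{2k}+O(n^{2k-2}\ell(n))$ isolated points, counted with multiplicity. They equidistribute on $W_k^{\an}$ with error $O(\ell(n)/n^2)$, towards a measure which does not depend on $M$.
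\end{remark}

\end{document}
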